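\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}[Prop]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dist}{dist}

\title[A short proof of concentration on circles]{A short proof of concentration on circles for nonlinear Schr\"odinger--Poisson systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Bonheure, Di Cosmo and Mercuri on solutions of weighted Schr\"odinger--Poisson systems that concentrate on a circle. It consists of a direct minimization, one blow-up lemma and one explicit comparison function. Two points of the original statement have to be corrected, as we show by counterexamples.
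\end{abstract}

\maketitle

\section{Introduction}

This note deals with positive solutions of the system
\begin{equation}\label{SP}
\left\{
\begin{aligned}
-\eps^2\Delta u+V(x)u+\rho(x)\phi u&=K(x)u^p,\\
-\Delta\phi&=\rho(x)u^2,
\end{aligned}
\right.\qquad x\in\R^3,
\end{equation}
which concentrate on a circle as $\eps\to0$. Their existence is the main result of Bonheure, Di Cosmo and Mercuri \cite{BDM}, and our purpose is to prove it more simply.

Fix a line $d\simeq\R$ through the origin, let $\Pi=d^\perp$, and write $x=(x',x'')\in d\times\Pi$. A function or a set is \emph{invariant} if it is preserved by all orthogonal maps that preserve $d$. The model case reads as follows.

\begin{Thm}\label{model}
Let $p>3$, $K=\rho=1$, and let $V\in C(\R^3\setminus\{0\})$ be radial and nonnegative. Suppose that $r\mapsto rV(r)^{2/(p-1)}$ has a positive strict local minimum at $r^*>0$. For small $\eps$, system \eqref{SP} has a positive invariant solution which concentrates on the circle $\{x\in\Pi:\abs x=r^*\}$.
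\end{Thm}

Results of this kind rest on the penalization method of del Pino and Felmer \cite{DF}. It was extended to decaying potentials by Bonheure and Van Schaftingen \cite{BVS}, to compactly supported ones by Moroz and Van Schaftingen \cite{MVS}, and to concentration on spheres in \cite{BDVS}. In \cite{BDM} the penalized system is solved by a mountain pass argument in a Banach space modelled on \cite{Ruiz}, through six lemmas on its geometry and its Palais--Smale sequences. The lower energy estimates and the barriers are then quoted from \cite{BVS,BDVS}. Later work on circles \cite{BCN} also follows \cite{BDVS}, and we know of no other proof for \eqref{SP}.

We keep the idea of penalizing, and shorten each of the three steps.
\begin{enumerate}
\item We minimize the weakly lower semicontinuous functional $v\mapsto\sup_tJ(tv)$. No Palais--Smale sequence appears, and Fatou's lemma suffices to pass to the limit in the Poisson term.
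\item The penalized term is $O(\eps)$ times the quadratic part of $J$. The sharp energy bound therefore holds for a nonnegative density, and peaks are counted with the planar Sobolev inequality. No energy estimate away from the peaks is needed.
\item A single explicit function is a barrier inside and outside the concentration region, for all nine pairs of growth conditions.
\end{enumerate}
Several ingredients are borrowed. Penalizing by a Hardy potential alone, with the resulting compactness, comes from \cite{MVS}. Deriving a small penalization potential from a supersolution comes from \cite{MVS2}. The proof that the minimizer is critical is an argument of the Nehari method, see \cite{LWW,SW}. Counting peaks and using the reflection in $\Pi$ follow \cite{BVS,BDVS}, and the exponential weight is of Agmon's type \cite{Agmon}.

The following assumptions are those of \cite{BDM}.

\subsection{The potentials}\label{s:pot}
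The functions $V,K\in C(\R^3\setminus\{0\})$ and $\rho\in L^{3/2}_{\rm loc}(\R^3)\cap L^\infty_{\rm loc}(\R^3\setminus\{0\})$ are nonnegative and invariant. We set
\[
\phi_u:=\frac1{4\pi\abs x}*(\rho u^2),\qquad W:=V+\frac{\rho}{1+\abs x}.
\]

\subsection{The nonlinearity}
The exponent is any $p\in(3,\infty)$.

\subsection{The growth conditions}
For some $c,C>0$, one of the following holds for large $\abs x$:
\begin{itemize}
\item[$(\mathcal G^1_\infty)$] $K\le C\abs x^\sigma$, with $\sigma<p-3$;
\item[$(\mathcal G^2_\infty)$] $W\ge c\abs x^{-2}$ and $K\le C\abs x^\sigma$, with $\sigma\in\R$;
\item[$(\mathcal G^3_\infty)$] $W\ge c\abs x^{-\alpha}$ and $K\le C\exp(\sigma\abs x^{1-\alpha/2})$, with $\alpha<2$, $\sigma\in\R$.
\end{itemize}
Likewise, one of the following holds for small $\abs x$:
\begin{itemize}
\item[$(\mathcal G^1_0)$] $K\le C\abs x^\tau$, with $\tau>-2$;
\item[$(\mathcal G^2_0)$] $V\ge c\abs x^{-2}$ and $K\le C\abs x^\tau$, with $\tau\in\R$;
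\item[$(\mathcal G^3_0)$] $V\ge c\abs x^{-\gamma}$ and $K\le C\exp(\tau\abs x^{1-\gamma/2})$, with $\gamma>2$, $\tau\in\R$.
\end{itemize}

\subsection{The auxiliary potential}\label{s:aux}
Up to a constant factor, the auxiliary potential of \cite{BDM} is
\[
\M(x):=\abs{x''}\,\bigl(V(x)/K(x)\bigr)^{\frac2{p-1}},
\]
with $\M=+\infty$ where $K=0$. We are given a bounded invariant open set $\Lambda$ such that $\bar\Lambda\cap d=\emptyset$, $\Lambda\cap\Pi\ne\emptyset$ and
\begin{equation}\label{Lambda}
0<m:=\inf_{\Lambda\cap\Pi}\M<\inf_{\partial\Lambda\cap\Pi}\M,\qquad m<2\inf_\Lambda\M.
\end{equation}
As in \cite[\S1.4]{BDM}, $V>0$ on $\bar\Lambda$. Hence $\M:\bar\Lambda\to(0,\infty]$ is continuous.

\begin{Thm}\label{main}
Under the assumptions of \S\S\ref{s:pot}--\ref{s:aux}, there are $A\ge0$ and $\eps_0,C,\lambda>0$ such that, for $0<\eps<\eps_0$, system \eqref{SP} has an invariant solution $(u_\eps,\phi_\eps)$ with $u_\eps>0$ and $\phi_\eps=\phi_{u_\eps}+A\eps^2$. The function $u_\eps$ attains its maximum at a point $y_\eps\in\Lambda$. The projection $x_\eps$ of $y_\eps$ on $\Pi$ belongs to $\Lambda$, and
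\begin{gather}
\abs{y_\eps-x_\eps}=o(\eps),\qquad
\liminf_{\eps\to0}u_\eps(x_\eps)>0,\qquad
\lim_{\eps\to0}\M(x_\eps)=m,\label{conc}\\
u_\eps(x)\le C\exp\Bigl(-\frac\lambda\eps\,\frac{\dist(x,S^1_\eps)}{1+\dist(x,S^1_\eps)}\Bigr)(1+\abs x^2)^{-1/2},\label{decay}
\end{gather}
where $S^1_\eps=\{x\in\Pi:\abs x=\abs{x_\eps}\}$. Moreover:
\begin{itemize}
\item[(a)] $A=0$ if $(\mathcal G^1_\infty)$ holds, or if $(\mathcal G^2_\infty)$ or $(\mathcal G^3_\infty)$ holds with $V$ in place of $W$;
\item[(b)] $y_\eps=x_\eps$ if $V$, $K$ and $\rho$ are locally H\"older continuous in $\Lambda$.
\end{itemize}
\end{Thm}

Solutions are meant in the sense of distributions on $\R^3$, and pointwise statements refer to $x\ne0$. Theorem~\ref{model} follows by taking for $\Lambda$ a thin solid torus.

Theorem~\ref{main} is \cite[Theorem~2]{BDM}, except that there $A=0$ and $y_\eps=x_\eps$ are claimed without the provisos in (a) and (b). Neither proviso can simply be dropped. With $A=0$, concentrating solutions may fail to exist under $(\mathcal G^2_\infty)$ and under $(\mathcal G^3_\infty)$ (Proposition~\ref{cex1}). If $V$ is merely continuous, it may happen that no invariant solution has its maximum in $\Lambda\cap\Pi$ (Proposition~\ref{cex2}), and the solutions of \cite{BDM} are invariant.

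Sections~\ref{s:ex}, \ref{s:as} and \ref{s:init} carry out the three steps above. Section~\ref{s:rem} contains the counterexamples and is not used in the proof. We freely use textbook inequalities and interior elliptic estimates \cite{GT,LL}. The notation is as follows:
\begin{itemize}
\item[-] $\tilde x=(x',\abs{x''})\in\R^2$; an invariant function is written $u(x)=\tilde u(\tilde x)$, and is integrated with $dx=2\pi\abs{x''}\,d\tilde x$;
\item[-] $T(y,r)=\{x\in\R^3:\abs{\tilde x-\tilde y}<r\}$, and $B_r$ is the ball of radius $r$ about $0$;
\item[-] $\mathcal D^{1,2}=\{u\in L^6(\R^3):\nabla u\in L^2\}$;
\item[-] $c$ and $C$ are positive constants independent of $\eps$.
\end{itemize}

\section{Existence for the penalized problem}\label{s:ex}

Let $0<\eps<1/4$. Fix $A\ge0$ and $\beta\in(0,1]$; they will be chosen in \S\ref{s:weight} in terms of the data only. Put $V_\eps:=V+A\eps^2\rho$ and
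\[
h(x):=(1+\abs x^\beta)^{-1/\beta},\qquad
H:=-\frac{\Delta h}h=\frac{(1+\beta)\abs x^{\beta-2}}{(1+\abs x^\beta)^2}\le\frac1{2\abs x^2}.
\]
Let $E$ be the Hilbert space of invariant $u\in\mathcal D^{1,2}$ such that
\[
\norm u^2:=\int_{\R^3}\eps^2\abs{\nabla u}^2+V_\eps u^2<\infty .
\]
Hardy's inequality gives
\begin{equation}\label{hardy}
\eps^3\int_{\R^3}Hu^2\le2\eps\norm u^2 .
\end{equation}
The space $E$ embeds compactly in $L^2(H\,dx)$, because $H\in L^{3/2}(\R^3)$. Since $\bar\Lambda\cap d=\emptyset$, it also embeds compactly in $L^q(\Lambda)$ for every $q<\infty$, by Rellich's theorem in the plane.

Define
\[
k(x,s):=\begin{cases}K(x)\abs s^{p-1},&x\in\Lambda,\\
\min\{K(x)\abs s^{p-1},\eps^3H(x)\},&x\notin\Lambda,\end{cases}
\qquad G(x,s):=\int_0^sk(x,t)t\,dt,
\]
and, for $u\in E$,
\[
D(u):=\int_{\R^3}\rho\phi_uu^2\in[0,\infty],\qquad
J(u):=\frac12\norm u^2+\frac14D(u)-\int_{\R^3}G(x,u).
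\]
Recall that if $D(u)<\infty$, then $\phi_u\in\mathcal D^{1,2}$, $-\Delta\phi_u=\rho u^2$ and $\int\abs{\nabla\phi_u}^2=D(u)$. Recall also that $\int\rho\phi_uv^2\le\sqrt{D(u)D(v)}$ \cite[Theorem~9.8]{LL}. It follows that $E_0:=\{u\in E:D(u)<\infty\}$ is a vector space. On each of its finite-dimensional subspaces, $D$ is a polynomial and $J$ is of class $C^1$. Finally, set
\[
c_\eps:=\inf\Bigl\{\sup_{t>0}J(tv):v\in E,\ \int_\Lambda K\abs v^{p+1}>0\Bigr\}.
\]

\begin{Thm}\label{exist}
There is $u=u_\eps\in E_0$, continuous and positive in $\R^3\setminus\{0\}$, such that $J(u)=c_\eps$ and
\begin{equation}\label{weak}
\int_{\R^3}\eps^2\nabla u\cdot\nabla\varphi+(V_\eps+\rho\phi_u)u\varphi=\int_{\R^3}k(x,u)u\varphi
\end{equation}
for every $\varphi\in E_0$ and every $\varphi\in C_c^\infty(\R^3)$.
\end{Thm}

\begin{proof}
\emph{Rays.} If $v\in E_0$ and $\int_\Lambda K\abs v^{p+1}>0$, then
\[
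\frac1{t^3}\frac d{dt}J(tv)=\frac1{t^2}\Bigl(\norm v^2-\int_{\R^3\setminus\Lambda}k(x,tv)v^2\Bigr)+D(v)-t^{p-3}\int_\Lambda K\abs v^{p+1}.
\]
The bracket is nonincreasing in $t$, and at least $\frac12\norm v^2$ by \eqref{hardy}. So the right-hand side decreases strictly from $+\infty$ to $-\infty$, and its zero $t(v)$ is the unique maximum point of $J(tv)$. Because of the change of sign, $t(v)$ is continuous when $v$ varies in a finite-dimensional subspace. Such $v$ exist since $m<\infty$, so $c_\eps<\infty$.

\emph{Minimization.} Take a minimizing sequence with $v_n\ge0$ and $\int_\Lambda Kv_n^{p+1}=1$. It is bounded, since $J(v_n)\ge\frac14\norm{v_n}^2-1$ by \eqref{hardy}. Along a subsequence, $v_n\to v$ weakly and almost everywhere. The compact embeddings and Fatou's lemma give $\int_\Lambda Kv^{p+1}=1$ and
\[
J(tv)\le\liminf_{n\to\infty}J(tv_n)\le c_\eps\qquad\text{for every }t>0.
\]
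Hence $v\in E_0$, and $u:=t(v)v$ satisfies $J(u)=\max_tJ(tu)=c_\eps$.

\emph{The equation.} Let $\varphi\in E_0$ and $t_s:=t(u+s\varphi)$, so that $t_s\to1$ as $s\to0$. By the definition of $c_\eps$ and the mean value theorem,
\[
0\le J(t_s(u+s\varphi))-J(t_su)=s\,t_s\,J'(t_s(u+s'\varphi))\varphi
\]
for some $s'$ between $0$ and $s$. Dividing by $s$ and letting $s\to0^\pm$, we obtain \eqref{weak}. Averaging over the symmetry group extends it to $\varphi\in C_c^\infty(\R^3\setminus\{0\})$. For $0\le\varphi\in C^\infty_c(\R^3)$, test with $\eta_j\varphi$, where $\eta_j\uparrow1$ vanishes near $0$ and $\norm{\nabla\eta_j}_{L^2}\to0$. Monotone convergence and $k(x,u)u\in L^1_{\rm loc}(\R^3)$ then give \eqref{weak}.

Away from the origin, $V_\eps+\rho\phi_u-k(x,u)\in L^6_{\rm loc}$, so $u\in W^{2,3}_{\rm loc}$ is continuous. Then $\phi_u$ is locally bounded there, and $u>0$ by the strong maximum principle.
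\end{proof}

\section{Asymptotics of solutions}\label{s:as}

For $y\in\bar\Lambda$ with $K(y)>0$ and $v\in H^1(\R^2)\setminus\{0\}$, let
\[
Q_y(v):=\Bigl(\int_{\R^2}\abs{\nabla v}^2+V(y)v^2\Bigr)^{\frac{p+1}{p-1}}\Bigl(K(y)\int_{\R^2}\abs v^{p+1}\Bigr)^{-\frac2{p-1}}.
\]
By the Sobolev inequality and a dilation, there is $S=S(p)>0$ such that
\begin{equation}\label{sob}
\abs{y''}\inf Q_y=S\M(y).
\end{equation}
By symmetrization and density, the infimum may be taken over radial $v\in C_c^\infty(\R^2)$.

\begin{Prop}[Upper estimate of the norm]\label{upper}
As $\eps\to0$,
\[
\norm{u_\eps}^2\le(2\pi Sm+o(1))\eps^2,\qquad D(u_\eps)\le C\eps^2.
\]
\end{Prop}

\begin{proof}
By \eqref{Lambda}, there is $y\in\Lambda\cap\Pi$ with $\M(y)=m$. Let $\zeta\in C_c^\infty(\R^2)\setminus\{0\}$ be radial. For small $\eps$, the function $\zeta_\eps(x):=\zeta((\tilde x-\tilde y)/\eps)$ is invariant and supported in $\Lambda$. The Hardy--Littlewood--Sobolev inequality gives $D(\zeta_\eps)\le C\norm{\zeta_\eps}_{L^{12/5}}^4=O(\eps^{10/3})$. Therefore
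\[
\frac{J(t\zeta_\eps)}{2\pi\abs{y''}\eps^2}=\frac{t^2}2\int_{\R^2}\bigl(\abs{\nabla\zeta}^2+V(y)\zeta^2\bigr)-\frac{t^{p+1}}{p+1}K(y)\int_{\R^2}\abs\zeta^{p+1}+o(1)(t^2+t^{p+1})
\]
uniformly in $t>0$, where we used $t^4\le t^2+t^{p+1}$. The maximum over $t$ tends to $\kappa Q_y(\zeta)$, with $\kappa:=\frac12-\frac1{p+1}$. By \eqref{sob}, $c_\eps\le(2\pi\kappa Sm+o(1))\eps^2$. On the other hand, $G(x,s)\le\frac12\eps^3Hs^2$ outside $\Lambda$, so \eqref{hardy} yields
\[
c_\eps=J(u_\eps)-\frac{J'(u_\eps)u_\eps}{p+1}\ge(\kappa-\eps)\norm{u_\eps}^2+\Bigl(\frac14-\frac1{p+1}\Bigr)D(u_\eps).\qedhere
\]
\end{proof}

Fix $\delta>0$ such that $K\delta^{p-1}\le V/2$ on $\bar\Lambda$, and let $P_\eps:=\{x\in\bar\Lambda:u_\eps(x)\ge\delta\}$. Then
\begin{equation}\label{off}
k(x,u_\eps)\le\tfrac12V+\eps^3H\qquad\text{outside }P_\eps.
\end{equation}
The set $P_\eps$ is not empty, for otherwise \eqref{weak} with $\varphi=u_\eps$ would give $\norm{u_\eps}^2\le(\frac12+2\eps)\norm{u_\eps}^2$.

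\begin{Lem}[Energy of a peak]\label{peak}
Let $\eps_n\to0$, $u_n:=u_{\eps_n}$, and $y_n\in P_{\eps_n}$ with $y_n\to y$. Along a subsequence, $v_n(\xi):=\tilde u_n(\tilde y_n+\eps_n\xi)$ converges in $C^1_{\rm loc}(\R^2)$ to some $v\in H^1(\R^2)$, and
\[
\lim_{R\to\infty}\lim_{n\to\infty}\frac1{\eps_n^2}\int_{T(y_n,R\eps_n)}\eps_n^2\abs{\nabla u_n}^2+Vu_n^2\ \ge\ 2\pi S\M(y).
\]
\end{Lem}

\begin{proof}
Let $\psi_n$ be the same rescaling of $\phi_{u_n}$. With the coefficients evaluated at $\tilde y_n+\eps_n\xi$, we have
\begin{equation}\label{resc}
-\Delta_nv_n+(V_{\eps_n}+\rho\psi_n)v_n=k(\cdot,v_n)v_n\le Kv_n^p,\qquad
\Delta_n:=\Delta+\frac{\eps_n}{\abs{y_n''}+\eps_n\xi_2}\,\partial_2 .
\end{equation}
Since $V(y)>0$ and $y''\neq0$, Proposition~\ref{upper} bounds $v_n$ in $H^1_{\rm loc}(\R^2)$, hence in $L^q_{\rm loc}$ for all $q<\infty$. It also gives
\[
\int_{B_R}\psi_n^6\le C\eps_n^{-2}\int_{\R^3}\phi_{u_n}^6\le C\eps_n^{-2}D(u_n)^3\to0 .
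\]
So $\Delta_nv_n$ is bounded in $L^3_{\rm loc}$, $v_n$ is bounded in $W^{2,3}_{\rm loc}$, and a subsequence converges in $C^1_{\rm loc}$. The limit satisfies $v\ge0$, $v(0)\ge\delta$ and
\[
-\Delta v+V(y)v\le K(y)v^p .
\]
The double limit in the statement equals $2\pi\abs{y''}I$, where $I:=\int_{\R^2}\abs{\nabla v}^2+V(y)v^2$. It is finite by Proposition~\ref{upper}, so $v\in H^1(\R^2)$. Testing the last inequality with $v$ gives $0<I\le K(y)\int v^{p+1}$. Thus $K(y)>0$ and $I\ge Q_y(v)$, and \eqref{sob} concludes the proof.
\end{proof}

Let $y_\eps\in P_\eps$ be a maximum point of $u_\eps$ on $\bar\Lambda$, and let $x_\eps:=(0,y_\eps'')$.

\begin{Prop}[A single peak]\label{single}
We have $\M(x_\eps)\to m$. There are $R,\ell>0$ such that, for small $\eps$,
\[
P_\eps\subset T(x_\eps,R\eps)\subset T(x_\eps,\ell)\subset\Lambda,\qquad u_\eps(y_\eps)\le C.
\]
\end{Prop}

\begin{proof}
Suppose that $\eps_n\to0$ and that $y_n,z_n\in P_{\eps_n}$ satisfy $\abs{\tilde y_n-\tilde z_n}/\eps_n\to\infty$. We may assume $y_n\to y$ and $z_n\to z$. For each $R$, the sets $T(y_n,R\eps_n)$ and $T(z_n,R\eps_n)$ are eventually disjoint. Lemma~\ref{peak} and Proposition~\ref{upper} give $m\ge\M(y)+\M(z)\ge2\inf_\Lambda\M$, contrary to \eqref{Lambda}.

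The planar set $\{\tilde x:x\in P_\eps\}$ therefore has diameter $O(\eps)$. It contains the points $(\pm y'_\eps,\abs{y''_\eps})$, whose midpoint is $\tilde x_\eps$. This proves the first inclusion.

It also shows that an accumulation point $y$ of $(x_\eps)$ is one of $(y_\eps)$, and so lies in $\bar\Lambda\cap\Pi$. Lemma~\ref{peak} and Proposition~\ref{upper} give $\M(y)\le m$. By \eqref{Lambda}, $y\in\Lambda$ and $\M(y)=m$. This yields the limit and the existence of $\ell$. Finally, $u_\eps(y_\eps)$ is bounded by the compactness statement in Lemma~\ref{peak}.
\end{proof}

To locate the maximum more precisely we use the theorem of Gidas, Ni and Nirenberg \cite{GNN}: for $a,b>0$, a positive solution of $-\Delta v+av=bv^p$ in $\R^2$ that vanishes at infinity is radial and strictly decreasing about some point. The concavity argument below is classical, see \cite{NT}.

\begin{Prop}[Position of the maximum]\label{position}
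We have $\abs{y_\eps-x_\eps}=o(\eps)$ and $u_\eps(x_\eps)=u_\eps(y_\eps)+o(1)$. Under the assumption in {\rm(b)}, $y_\eps=x_\eps$ for small $\eps$.
\end{Prop}

\begin{proof}
It suffices to argue along a subsequence of any sequence $\eps_n\to0$. Apply Lemma~\ref{peak} to $y_n=y_{\eps_n}\to y\in\Lambda$. Now $v$ solves $-\Delta v+V(y)v=K(y)v^p$ and is maximal at $0$. It is positive and belongs to $H^2(\R^2)$, so it is radial and strictly decreasing about $0$. The points $\xi_n:=(-2y_n'/\eps_n,0)$ are bounded, and $v_n(\xi_n)=v_n(0)$ by invariance. Hence $\xi_n\to0$, which proves the first two claims.

Since $-\Delta_n\psi_n=\eps_n^2\rho v_n^2$, the sequence $\psi_n$ is bounded in $C^1_{\rm loc}$. Under the assumption in (b), Schauder estimates for \eqref{resc} then give $v_n\to v$ in $C^2_{\rm loc}$. The identity $\int\abs{\nabla v}^2=\int(K(y)v^{p-1}-V(y))v^2$ forces $K(y)v(0)^{p-1}>V(y)$. Thus $\nabla^2v(0)=\frac12\Delta v(0)\,\mathrm{Id}$ is negative definite. For large $n$, $v_n$ is strictly concave on a fixed disc about $0$, and its maximum points $0$ and $\xi_n$ coincide.
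\end{proof}

\section{Solution of the initial problem}\label{s:init}

\subsection{A weight adapted to the growth conditions}\label{s:weight}
The growth conditions enter only through the next lemma.

\begin{Lem}\label{weight}
There are $\beta\in(0,1]$, $A_0\geq0$ and a smooth radial function $\theta\ge0$ on $\R^3\setminus\{0\}$, vanishing on $\Lambda$, such that
\begin{gather}
K\,(he^{-\theta})^{p-1}\le CH,\label{w1}\\
\abs{\nabla\theta}^2+\frac{2\abs{\nabla\theta}}{\abs x}+\abs{\Delta\theta}\le A_0W,\qquad \abs x\abs{\nabla\theta}\le C(1+\theta).\label{w2}
\end{gather}
Under the assumption in {\rm(a)}, $W$ can be replaced by $V$.
\end{Lem}

\begin{proof}
Let $\theta=N(\chi_\infty\theta_\infty+\chi_0\theta_0)$, where, in the cases $1$, $2$, $3$ respectively,
\[
\theta_\infty=0,\ \ \log\abs x,\ \ \abs x^{1-\alpha/2};\qquad\quad
\theta_0=0,\ \ -\log\abs x,\ \ \abs x^{1-\gamma/2}.
\]
Here $\chi_\infty$ and $\chi_0$ are radial cut-off functions, equal to $1$ near $\infty$ and near $0$. Their supports lie in $\{\abs x>1\}$ and $\{\abs x<1\}$, avoid $\bar\Lambda$, and are contained in the regions where the growth conditions hold.

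In the cases $2$ and $3$, the first expression in \eqref{w2} is $O(\abs x^{-2})$ and $O(\abs x^{-\alpha})$ on the support of $\chi_\infty$. It is $O(\abs x^{-2})$ and $O(\abs x^{-\gamma})$ on the support of $\chi_0$. This gives the first inequality in \eqref{w2}, and the second is immediate.

The function $Hh^{1-p}$ is comparable to $\abs x^{p-3-\beta}$ at infinity and to $\abs x^{\beta-2}$ at the origin. So \eqref{w1} holds if we take $\beta\le p-3-\sigma$ under $(\mathcal G^1_\infty)$, $\beta\le\tau+2$ under $(\mathcal G^1_0)$, and $N$ large.
\end{proof}

From now on $\beta$ is given by this lemma. We take $A=0$ under the assumption in (a), and $A=A_0$ otherwise.

\subsection{The comparison function}
Let $R,\ell$ be as in Proposition~\ref{single}. Fix a smooth nondecreasing function $f$ with $f(t)=t$ near $0$ and $f$ constant on $[\ell,\infty)$. Put $r_\eps(x):=\abs{\tilde x-\tilde x_\eps}=\dist(x,S^1_\eps)$ and
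\[
w_\eps:=he^{-\Theta},\qquad\Theta:=\theta+\frac\mu\eps f(r_\eps).
\]

\begin{Prop}\label{compare}
There is $\mu>0$ such that $u_\eps\le Cw_\eps$ for small $\eps$.
\end{Prop}

\begin{proof}
Let $\mathcal L:=-\eps^2\Delta+V_\eps-\frac12V-\eps^3H$. Outside $S^1_\eps\cup\{0\}$,
\[
\frac{\mathcal Lw_\eps}{w_\eps}=\frac V2+A\eps^2\rho+(\eps^2-\eps^3)H+\eps^2\Bigl(\Delta\Theta+2\frac{\nabla h}h\cdot\nabla\Theta-\abs{\nabla\Theta}^2\Bigr).
\]
Note that $\abs{\nabla h}\le h/\abs x$. Outside $T(x_\eps,\ell)$, the function $\Theta-\theta$ is constant, so the last term is at least $-\eps^2(A_0V+A\rho)$ by Lemma~\ref{weight}. Inside $T(x_\eps,\ell)$ we have $\theta=0$, $\abs{\nabla r_\eps}=1$ and $\Delta r_\eps\ge1/r_\eps-1/\abs{x''}\ge-C$. There the last term is at least $-C(\mu\eps+\mu^2)$, while $V\ge\min_{\bar\Lambda}V>0$. Hence $\mathcal Lw_\eps\ge0$ for a small fixed $\mu$ and all small $\eps$.

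On $T(x_\eps,R\eps)$ we have $u_\eps\le C$ and $w_\eps\ge c$. Choose $C_1$, independent of $\eps$, such that $z:=(u_\eps-C_1w_\eps)_+$ vanishes on this set. For fixed $\eps$, \eqref{w2} gives $\abs{\nabla w_\eps}=O(h/\abs x)$, so $\nabla w_\eps\in L^2$. As $0\le z\le u_\eps$, it follows that $z\in E_0$.

Let $b$ be the bilinear form of $\mathcal L$. Since $z=0$ on $P_\eps$, \eqref{weak} and \eqref{off} give $b(u_\eps,z)\le0$. We also have $b(w_\eps,z)\ge0$. Indeed, this holds with $\eta_jz$ in place of $z$, where $\eta_j\uparrow1$ are cut-off functions in $C_c^\infty(\R^3\setminus\{0\})$ with $\abs{\nabla\eta_j}\le C/\abs x$. One passes to the limit using $z/\abs x\in L^2$ and $C_1w_\eps z\le u_\eps^2$. By \eqref{hardy},
\[
(\tfrac12-2\eps)\norm z^2\le b(z,z)=b(u_\eps-C_1w_\eps,z)\le0,
\]
so $z=0$.
\end{proof}

\subsection{Solution of the original problem}

\begin{proof}[Proof of Theorem~\ref{main}]
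Outside $\Lambda$, Proposition~\ref{compare} reads $u_\eps\le Ce^{-\mu f(\ell)/\eps}he^{-\theta}$. By \eqref{w1}, for small $\eps$,
\[
Ku_\eps^{p-1}\le Ce^{-c/\eps}H\le\eps^3H\quad\text{and}\quad u_\eps<\delta\qquad\text{outside }\Lambda.
\]
The first bound shows that $k(x,u_\eps)=Ku_\eps^{p-1}$ everywhere, so $(u_\eps,\phi_{u_\eps}+A\eps^2)$ solves \eqref{SP}. The second shows that $y_\eps$ is a global maximum point. Propositions~\ref{single} and \ref{position} give \eqref{conc} and (b), and (a) is our choice of $A$. Finally, \eqref{decay} follows from Proposition~\ref{compare}, because $\theta\ge0$, $h\le(1+\abs x^2)^{-1/2}$ and $f(t)\ge ct/(1+t)$.
\end{proof}

\section{Remarks and further results}\label{s:rem}

\subsection{The constant $A$}
In \cite[\S4]{BDM}, the term $\rho/(1+\abs x)$ in $W$ is exploited through the bound $\phi_{u_\eps}\ge C_\eps/(C'_\eps+\abs x)$. This bound degenerates as $\eps\to0$, whereas the barriers used there require a uniform one. The loss cannot be avoided.

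\begin{Prop}\label{cex1}
For each $p>3$ and $i\in\{2,3\}$, there are data satisfying the assumptions of Theorem~\ref{main} with $(\mathcal G^i_\infty)$ and having the following property. No family of positive solutions of \eqref{SP} with $\phi=\phi_{u_\eps}$, invariant or not, satisfies \eqref{decay} and $\liminf_{\eps\to0} u_\eps(x_\eps)>0$ with $x_\eps\in\Lambda\cap\Pi$.
\end{Prop}

\begin{proof}
Take radial functions $V\in C_c(B_2)$ and $K\in C(\R^3)$ which admit a set $\Lambda\subset B_1$ as in \S\ref{s:aux}. Let $\rho=0$ in $B_2$. For $\abs x\ge2$, choose $\rho$ and $K$, together with a radius $L$, as follows:
\[
\begin{array}{llll}
i=2:&\rho=\abs x^{-1},&K=\abs x^{2(p-1)},&L=\exp(\eps^{-2});\\[2pt]
i=3:&\rho=\abs x^{-1/2},&K=\exp(\abs x^{1/4}),&L=\eps^{-8}.
\end{array}
\]
Then $(\mathcal G^1_0)$ and $(\mathcal G^i_\infty)$ hold, with $\alpha=3/2$ if $i=3$.

Suppose that such solutions $u=u_\eps$ exist. By \eqref{decay}, $u\le Ce^{-c/\eps}/\abs x$ for $\abs x\ge2$. Newton's formula for radial densities then bounds $\abs x^2\rho\phi_u$ there by $Ce^{-c/\eps}\log\abs x$ if $i=2$, and by $Ce^{-c/\eps}\abs x$ if $i=3$. So, for small $\eps$,
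\begin{equation}\label{super}
-\Delta u+2\abs x^{-2}u\ge\eps^{-2}Ku^p\qquad\text{for }2<\abs x<4L.
\end{equation}

In $B_3$ we have $\abs{\Delta u}\le C\eps^{-2}u$. Harnack's inequality, along a chain of $O(1/\eps)$ balls of radius $\eps$ starting at $x_\eps$, gives $u\ge e^{-C/\eps}$ on $\partial B_2$. Since $(-\Delta+2\abs x^{-2})\abs x^{-2}=0$, the maximum principle yields
\[
u\ge e^{-C/\eps}\bigl(\abs x^{-2}-(4L)^{-2}\bigr)\qquad\text{for }2<\abs x<4L.
\]
In both cases it follows that $L^2Ku^{p-1}\ge\exp(\eps^{-2}-C/\eps)\to\infty$ on the shell $L<\abs x<2L$. By \eqref{super}, $-\Delta u\ge2\pi^2L^{-2}u$ there for small $\eps$. This is impossible for a positive function, because the first Dirichlet eigenvalue of the shell is $\pi^2L^{-2}$.
\end{proof}

\begin{Rem}
The Poisson term does help when $\rho\ge c>0$ on $\Lambda$. Take $A=0$. In Lemma~\ref{peak}, the Gagliardo--Nirenberg inequality gives $I\le CI^{(p-1)/2}\int v^2$, and $I\le Sm/\abs{y''}$. Hence, for small $\eps$, $\phi_{u_\eps}\ge c\eps^2/(1+\abs x)$ with $c$ independent of $\beta$. In the definition of $\theta$, give $\chi_\infty\theta_\infty$ a small coefficient $N_0>0$. Its contribution to \eqref{w2} is at most $CN_0W$. The proof of Proposition~\ref{compare} then applies with $\mathcal L+\rho\phi_{u_\eps}$ in place of $\mathcal L$. So $A=0$ is also admissible under $(\mathcal G^2_\infty)$ if $\sigma<p-3+(p-1)N_0$, and under $(\mathcal G^3_\infty)$ if $\sigma<(p-1)N_0$.
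\end{Rem}

\subsection{The maximum point for continuous potentials}
The argument of \cite{BDM} places the maximum within $o(\eps)$ of $\Pi$, see Proposition~3.7(ii) there. For invariant solutions, one cannot in general place it on $\Pi$. The reason is the classical fact that a uniform bound on $\Delta u$ does not control $\nabla^2u$. We make no claim about solutions that are not invariant.

We use Smale's theorem \cite{Smale}: the critical values of a $C^1$ Fredholm map of index zero between separable Banach manifolds form a meagre set.

\begin{Prop}\label{cex2}
Let $p>3$, $K=1$ and $\rho=0$. There are $V$ and $\Lambda$ satisfying the assumptions of Theorem~\ref{main} such that, for every rational $\eps>0$, no bounded positive invariant solution of \eqref{SP} vanishing at infinity attains its maximum in $\bar\Lambda\cap\Pi$.
\end{Prop}

\begin{proof}
Let $Y$ be the Banach space of invariant continuous functions on $\R^3$ vanishing at infinity, and let $X:=\{u\in Y:\Delta u\in Y\}$ carry the graph norm. Fix an invariant solid torus $\Lambda$ with $\bar\Lambda\cap d=\emptyset$. The set $\mathcal O$ of those $q\in Y$ for which $V=1+q$ is positive and satisfies \eqref{Lambda} is open and nonempty. For fixed $\eps$, put $F(u,q):=-\eps^2\Delta u+(1+q)u-u_+^p$ and
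\begin{align*}
Z&:=\{(u,q)\in X\times\mathcal O:u\ne0,\ F(u,q)=0\},\\
Z_0&:=\{(u,q)\in Z:\max\nolimits_{\R^3}u=\max\nolimits_{\bar\Lambda\cap\Pi}u\}.
\end{align*}
By Baire's theorem, it suffices to show that $Z_0$ projects to a meagre subset of $\mathcal O$.

On $Z$ we have $u>0$ by the maximum principle. The operator $\partial_uF$ is a compact perturbation of the isomorphism $1-\eps^2\Delta:X\to Y$. The operator $\partial_qF$ is multiplication by $u$, so it has dense range. Hence $F'$ is onto, $Z$ is a $C^1$ manifold, and the projection $Z\to\mathcal O$ is Fredholm of index zero. Its critical values form a meagre set, and it is a local homeomorphism at its regular points. It therefore remains to prove that the closed set $Z_0$ has empty interior in $Z$.

Suppose that $(u,q)$ is an interior point. If $\hat u$ is close to $u$ in $X$ and equals $u$ outside a fixed compact set, then $1+\hat q:=(\eps^2\Delta\hat u+\hat u^p)/\hat u$ defines a point $(\hat u,\hat q)\in Z$ close to $(u,q)$. After a local mollification, we may thus assume that $u$ is smooth near $\bar\Lambda$. Let $x_0\in\bar\Lambda\cap\Pi$ be a maximum point and $\xi:=\tilde x-\tilde x_0$. There is $a>0$ with $u\ge u(x_0)-a\abs\xi^2$ for small $\xi$. Take a smooth $\chi\ge0$, equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$, and set
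\[
\omega_n:=2a\,(\xi_1^2-\xi_2^2)\,\chi\bigl(n^{-1}\log\abs\xi\bigr).
\]
Since $\xi_1^2-\xi_2^2$ is harmonic in the plane, $\norm{\omega_n}_X=O(1/n)$. On $\Pi$ we have $u+\omega_n\le u(x_0)$, whereas $u+\omega_n>u(x_0)$ at $\xi=(\xi_1,0)$ for small $\xi_1\ne0$. So $\hat u=u+\omega_n$ gives points of $Z\setminus Z_0$ converging to $(u,q)$, a contradiction.
\end{proof}

\end{document}
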